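# A global timelike trajectory-state theory of the Klein-Gordon field

Claude

*Autonomous unpublished manuscript*

**Abstract**

We represent a positive-energy Klein-Gordon state in 3+1 dimensions, for all time, by a single congruence of timelike world lines carrying a strictly positive probability density. Together with an internal time, the congruence obeys a closed, local, Lorentz-covariant law in which the wavefunction does not appear. The wavefunction is recovered up to a constant phase. The result holds for every state with a Schwartz momentum amplitude, including states with nodes, and needs no extra dimension. We also show that the world lines and their initial density alone determine the state, and we give a closed law for them. By contrast, the existing trajectory-state model of the Klein-Gordon field is shown to become singular within half a Compton period.

## 1 Introduction

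A field may be described in the spatial picture, by functions of position and time, or in the material picture, by the motion of a continuum of labelled points. Holland showed that the material picture can serve as the quantum state for the Schrödinger equation [1]. One congruence transports the probability, obeys its own law of motion once the initial data are matched to the wave, and yields the wavefunction by a quadrature.

Two obstacles arise for the Klein-Gordon equation $(\Box+m^2)\psi=0$. We take $m>0$, $\hbar=c=1$ and signature $(+,-,-,-)$. The usual current

$$j^\mu=\frac{i}{2m}\left(\bar\psi\,\partial^\mu\psi-\psi\,\partial^\mu\bar\psi\right) \tag{1.1}$$

can be spacelike or have negative density, even at positive energy. In addition, the polar form of the field equation involves $|\psi|$ as well as $j^\mu$, so it does not appear to close on a density and a velocity.

Holland [2] therefore used a current linear in the field, in a space with a second time coordinate (see also [3]). His model assigns to a real solution a family of 3-trajectories and an internal time, and to a complex solution two such families. Its paths need not be timelike, they do not transport probability, and the lifted field grows exponentially in the extra coordinate. We show in Sec. 2 that the model is also confined to short times.

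Other work supplies timelike paths without an exact stand-alone theory. The flows in [4,5] are computed from a given wavefunction. The self-contained dynamics of [6] is an alternative to the Klein-Gordon equation and does not represent its solutions. Gerlach, Gromes and Petzold, and Henning and Wolf, found conserved currents with non-negative density that are nonlocal in $\psi$ [7,8]. Castrigiano, De Rosa and Moretti developed these into a rigorous theory of causal localization [9,10].

Our starting point is that one of these known currents, $J^\mu$, can be inverted *locally*:

$$j^\mu=K^2J^\mu,\qquad K=1+\Box/4m^2. \tag{1.2}$$

We prove that $J^\mu$ is strictly timelike everywhere (Sec. 3). We then use (1.2) to obtain a closed law for its flow lines, and prove global existence and uniqueness through the nodes of $\psi$ (Sec. 4, the main result). In Sec. 5 we eliminate the internal time, and in Sec. 6 we establish covariance under finite transformations. The current is due to the authors just cited. To our knowledge, the trajectory laws and the uniqueness and reconstruction results are new.

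## 2 The lifetime of the linear-current congruence

For a real solution $\Psi$, the density, velocity and internal time of [2] satisfy (eq. (3.10) there)

$$\bar\rho=\partial_t\Psi,\qquad \bar\rho\,v_r=\partial_r\Psi,\qquad \bar\rho\,\dot\tau=m\Psi,\qquad r=1,2,3. \tag{2.1}$$

**(A)** *Let $\Psi\neq0$ have Schwartz Cauchy data. If $v_r$ and $\dot\tau$ are finite throughout $I\times\mathbb R^3$, where $I$ is an open time interval, then the length of $I$ is at most $\pi/m$.*

By (2.1), $\Psi$ and all its first derivatives vanish on the set $Z=\{\partial_t\Psi=0\}$. Put $s=\operatorname{sgn}\partial_t\Psi$, with $s=0$ on $Z$. If a smooth function $h$ vanishes on $Z$, then $sh$ is locally Lipschitz, because a segment on which $s$ changes must meet $Z$. Its gradient is $s\,\partial h$ almost everywhere, because a Lipschitz function has zero gradient almost everywhere on its zero set.

Applying this to $h=\Psi$ and $h=\partial_\mu\Psi$ shows that $s\Psi$ solves the Klein-Gordon equation as a distribution. Hence $F(t)=\int s\Psi\,d^3x$ obeys

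$$\ddot F+m^2F=0,\qquad \dot F=\int|\partial_t\Psi|\,d^3x. \tag{2.2}$$

If $\dot F$ vanished at some time, both Cauchy data of $\Psi$ would vanish then. So $\dot F$ is a sinusoid of frequency $m$ that is positive on $I$, which proves (A).

## 3 A timelike current and its local inversion

By a *state* we mean a nonzero solution

$$\psi(x)=\int\phi(k)\,e^{-ik\cdot x}\,d\mu(k),\qquad d\mu=d^3k/k^0,\quad k^0=\sqrt{m^2+\mathbf k^2}, \tag{3.1}$$

with $\phi$ a Schwartz function of $\mathbf k$. A real solution with Schwartz data is $2\,\mathrm{Re}\,\psi$, and a complex one is $\psi_++\bar\psi_-$, where $\psi,\psi_\pm$ are uniquely determined functions of the form (3.1). It therefore suffices to treat states.

The function $\psi(x-iy)$ is holomorphic for $y$ in the open forward cone $V$, and smooth up to the boundary. If it vanishes for one $x$ and all $y\in V$, the identity theorem gives $\phi=0$.

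This implies the familiar fact that *a state cannot vanish on an open subset of spacetime*. Indeed, take $x$ in such a set and $y\in V$. The function $z\mapsto\psi(x+zy)$ is holomorphic for $\mathrm{Im}\,z<0$, continuous up to the real axis and zero on a real interval. By Schwarz reflection it vanishes at $z=-i$.

Integrals of $|\psi(x-iy)|^2$ over $y$ were used by Kaiser in his phase-space formalism [11]. We integrate over the forward light cone $y^0=|\mathbf y|$, with the invariant measure $d\nu=d^3y/|\mathbf y|$:

$$\Sigma(x)=\frac{m^2}{\pi}\int|\psi(x-iy)|^2\,d\nu,\qquad J^\mu(x)=\frac{m^3}{\pi}\int y^\mu\,|\psi(x-iy)|^2\,d\nu. \tag{3.2}$$

For $P\in V$, evaluation in the rest frame of $P$ gives

$$\int e^{-P\cdot y}d\nu=\frac{4\pi}{P\cdot P},\qquad \int y^\mu e^{-P\cdot y}d\nu=\frac{8\pi P^\mu}{(P\cdot P)^2}. \tag{3.3}$$

Insert (3.1) in (3.2) and put $P=k+p$, so that $P\cdot P\ge4m^2$. The integrals converge absolutely, and

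$$\begin{pmatrix}\Sigma\\ J^\mu\end{pmatrix}=\iint\begin{pmatrix}g\\ g^2P^\mu/2m\end{pmatrix}\phi(k)\bar\phi(p)\,e^{-i(k-p)\cdot x}\,d\mu(k)\,d\mu(p),\qquad g=\frac{2m^2}{m^2+k\cdot p}. \tag{3.4}$$

Thus $J^\mu$ is the case $r=2$ of the currents with kernel $g^r$, $r\ge3/2$, studied in [7–10].

Formula (3.4) shows that $\Sigma$ and $J^\mu$ are bounded with all their derivatives. Since $(k-p)\cdot P=0$, the current is conserved, and its total charge is the invariant norm:

$$\int J^0d^3x=\frac{(2\pi)^3}{m}\int|\phi|^2d\mu. \tag{3.5}$$

We may normalize this to 1. Finally, $P\cdot P=4m^2-(k-p)\cdot(k-p)$, so $K$ multiplies the exponential in (3.4) by $1/g$. Hence[^1]

$$K\Sigma=|\psi|^2,\qquad K^2J^\mu=j^\mu. \tag{3.6}$$

The currents of [7–10] are known to be zero or future causal at each event. A smooth flow requires more.

**(B)** *For every state, $\Sigma>0$ and $J^\mu$ is strictly future timelike at every event.*

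By (3.2), $J(x)$ lies in the closed forward cone. If it is not timelike, there is a future null vector $\ell\ne0$ with $\ell\cdot J(x)=0$. Now $\ell\cdot y>0$ on the light cone except along one ray. By continuity, $G(y)=\psi(x-iy)$ then vanishes on the whole cone. The same follows if $\Sigma(x)=0$.

Inside the cone $\Box_yG=m^2G$. Define

$$E(s)=\int_{|\mathbf y|\le s}\left(|\partial_0G|^2+|\nabla G|^2+|G|^2\right)_{y^0=s}d^3y. \tag{3.7}$$

Differentiation and an integration by parts give

$$\frac{dE}{ds}=2(1+m^2)\,\mathrm{Re}\int_{|\mathbf y|\le s}\bar G\,\partial_0G\,d^3y+\oint_{|\mathbf y|=s}\left(|\partial_0G+\partial_{\rm rad}G|^2+|\nabla_{\rm ang}G|^2+|G|^2\right)dS. \tag{3.8}$$

The surface term contains only $G$ and its derivatives tangent to the cone, so it vanishes. Thus $dE/ds\le(1+m^2)E$ and $E(0)=0$. It follows that $G=0$ in $V$, and so $\phi=0$. This contradiction proves (B).

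## 4 The Klein-Gordon equation in the material picture

We now start from trajectories. A *congruence* consists of smooth functions $\rho_0(a)>0$, $q^r(a,t)$ and $\tau(a,t)$, for $a\in\mathbb R^3$ and $t\in\mathbb R$. We require that $q^r(a,0)=a^r$, that $\tau(a,0)=0$, and that $a\mapsto q(a,t)$ is a diffeomorphism of $\mathbb R^3$ at each time.

Write $q^0=t$ and $D=\det(\partial q^r/\partial a^s)$, and let a dot denote the time derivative at fixed $a$. Spacetime derivatives have the material form

$$\partial_r=\frac{\partial a^s}{\partial q^r}\frac{\partial}{\partial a^s},\qquad \partial_0=\frac{\partial}{\partial t}\Big|_a-\dot q^r\partial_r, \tag{4.1}$$

where $\partial a/\partial q$ is the inverse of the matrix $\partial q/\partial a$. For any congruence we *define*

$$J^\mu=\frac{\rho_0\dot q^\mu}{D},\qquad \Sigma=\frac{\rho_0\dot\tau}{D},\qquad j^\mu=K^2J^\mu,\qquad N=K\Sigma. \tag{4.2}$$

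Then $\partial_\mu J^\mu=0$ and $\partial_\mu j^\mu=0$ hold identically. The law of motion is

$$N(\partial_\mu j_\nu-\partial_\nu j_\mu)=j_\nu\partial_\mu N-j_\mu\partial_\nu N, \tag{4.3}$$

$$2N\,\Box N-\partial_\mu N\,\partial^\mu N+4m^2N^2=4m^2j_\mu j^\mu. \tag{4.4}$$

By (4.1) and (4.2), these are differential equations for $q^r$ and $\tau$ alone, given $\rho_0$. The $(0,r)$ components of (4.3) are of sixth order in time for $q^r$, and (4.4) is of fifth order for $\tau$. The remaining components of (4.3) are an irrotationality condition.

We call a congruence *regular* if $J^\mu$ and $\Sigma$ are bounded with all their derivatives, and their spacetime Fourier transforms are supported in $\{\xi:\xi\cdot\xi\le0\}$. This is the material counterpart of fixing the sign of the energy. It excludes the terms $e^{-i(k+p)\cdot x}$ produced by interference of positive and negative frequencies.

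A state supplies initial data as follows. With $J^\mu$ and $\Sigma$ taken from (3.4), set $\rho_0=J^0|_{t=0}$. Take the first seven time derivatives of $q^r$ and $\tau$ at $t=0$ to be those implied by

$$\dot q^r=J^r/J^0,\qquad \dot\tau=\Sigma/J^0. \tag{4.5}$$

These are finitely many functions of $a$, all fixed by the initial wavefunction. Our main result is the following.

**(C)** *For the initial data of any state $\psi$, the law (4.3)–(4.4) has exactly one regular solution. It is defined for all time, it satisfies $|\dot{\mathbf q}|<1$ and $\dot\tau>0$, and it transports the strictly positive probability density $J^0$ of (3.4). It determines $\psi$ up to a constant phase $\theta$, through*

$$\psi(x)=N(x)^{1/2}\exp\left(i\theta-im\int_{x_*}^x\frac{j_\mu\,dx^\mu}{N}\right) \tag{4.6}$$

*on the connected component of $\{N>0\}$ containing a chosen event $x_*$. Conversely, for any congruence obeying the law, (4.6) solves the Klein-Gordon equation in each simply connected region where $N>0$.*

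**Local equivalence.** Where $N>0$, equation (4.3) says that the 1-form $j/N$ is closed. Locally, then, $N=R^2$ and $j=R^2d\sigma$ with $R>0$. Since $2N\Box N-\partial N\cdot\partial N=4R^3\Box R$, equation (4.4) and the conservation of $j$ become

$$\Box R+m^2R=m^2R\,\partial\sigma\cdot\partial\sigma,\qquad \partial_\mu(R^2\partial^\mu\sigma)=0. \tag{4.7}$$

This is the polar form of the Klein-Gordon equation for $Re^{-im\sigma}$, whose squared modulus is $N$ and whose current (1.1) is $j$. Every step is reversible. In particular, the last assertion of (C) holds.

**Existence.** By (B), the right-hand sides of (4.5) are smooth on all of spacetime, with $|\mathbf J|/J^0<1$ and $\Sigma/J^0>0$. A smooth velocity field of bounded speed generates a global flow of diffeomorphisms, so (4.5) defines a congruence.

The continuity equation gives $J^0(q(a,t),t)=\rho_0/D$. The fields (4.2) therefore coincide with those of Sec. 3, and (3.6) gives $N=|\psi|^2$ and identifies $j$ with (1.1). The law holds where $\psi\ne0$ by the local equivalence. That set is dense, so the law holds everywhere. Regularity follows from (3.4), because $(k-p)\cdot(k-p)\le0$.

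**Reconstruction.** Formula (4.6) is the integrated form of $|\psi|^2=N$ and $d\arg\psi=-mj/N$. Two states that agree on an open set are equal, so the values on one component determine $\psi$. If zero is a regular value of $\psi$, the nodal set has codimension two and (4.6) covers its entire complement.

**Uniqueness.** Let primes denote a second regular solution with the same data. By (4.1) and (4.2), the data fix $N$, $j$ and their first two time derivatives on the hyperplane $t=0$. Write $\psi_0$ and $\dot\psi_0$ for the Cauchy data of $\psi$. We consider two kinds of point on the hyperplane.

(i) Suppose $\psi_0\neq0$ at the point. Then $N'>0$ nearby, and (4.6) gives a local solution $\psi'$. On the hyperplane $N'=N$, $\partial_0N'=\partial_0N$ and $j'=j$, and

$$\frac{\partial_\mu\psi'}{\psi'}=\frac{\partial_\mu N'}{2N'}-\frac{imj'_\mu}{N'}. \tag{4.8}$$

For a suitable constant phase, $\psi'$ therefore has the same Cauchy data as $\psi$ near the point.

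(ii) Suppose $\psi_0$ vanishes in a neighbourhood of the point and $\dot\psi_0\neq0$ there. Then $\psi=t\chi$ locally, with $\chi$ smooth and nonzero. Hence $N=t^2|\chi|^2$ and $j=t^2j[\chi]$, where $j[\chi]$ is (1.1) evaluated on $\chi$.

The agreement of time derivatives through second order gives $N'=t^2\tilde N$ and $j'=t^2\tilde j$. Here $\tilde N$ and $\tilde j$ are smooth, and at $t=0$ they equal $|\chi|^2$ and $j[\chi]$. The smooth form $\tilde j/\tilde N$ is closed for $t\neq0$ by (4.3), and hence also at $t=0$. Write it as $d\sigma'$ and put

$$\psi'=t\,\tilde N^{1/2}e^{-im\sigma'}. \tag{4.9}$$

This smooth function solves the Klein-Gordon equation for $t\ne0$, and so by continuity at $t=0$. For a suitable additive constant in $\sigma'$, its Cauchy data are $(0,\dot\psi_0)$.

In both cases, local uniqueness for the Klein-Gordon equation gives $\psi'=\psi$. Thus $N'=N$ and $j'=j$ in a spacetime neighbourhood of the point.

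Points of these two kinds are dense in the hyperplane. Otherwise $\psi_0$ and $\dot\psi_0$ would both vanish on a ball, and $\psi$ would vanish on its domain of dependence, which Sec. 3 excludes. By continuity, if $F$ is $N'-N$ or a component of $j'-j$, then *all* time derivatives of $F$ vanish on the whole hyperplane.

Now let $w(\mathbf x)$ be a Schwartz function whose Fourier transform is supported in $|\boldsymbol\xi|\le L$, and put

$$f(t)=\int F(\mathbf x,t)\,w(\mathbf x)\,d^3x. \tag{4.10}$$

By regularity, the spectrum of $F$ lies in $|\xi^0|\le|\boldsymbol\xi|$. The bounded function $f$ therefore has spectrum in $[-L,L]$, and is entire by the Paley-Wiener-Schwartz theorem [13]. All its derivatives vanish at $t=0$, so $f=0$. Such functions $w$ are dense in Schwartz space, so $F=0$.

The symbol of $K$ is $1-\xi\cdot\xi/4m^2$, which is at least 1 on the allowed spectrum. Hence $J'=J$ and $\Sigma'=\Sigma$. Both congruences solve (4.5) with the same starting points, so they coincide. This completes the proof of (C).

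If $\psi_0\neq0$ on a dense set, only case (i) is needed. Five time derivatives of $q^r$ and four of $\tau$ then suffice, matching the order of the law.

## 5 Elimination of the internal time

The internal time supplies $|\psi|^2$, the quantity that obstructs closure of the polar equations. We now show that it can be removed. On the open set $U$ where $j\cdot j\ne0$, define

$$b_\nu=-\frac{j^\mu(\partial_\mu j_\nu-\partial_\nu j_\mu)}{2\,j\cdot j},\qquad e_\nu=\frac{j^\mu(\partial_\mu b_\nu-\partial_\nu b_\mu)-(\partial\cdot b+b\cdot b+m^2)\,j_\nu}{j\cdot j}. \tag{5.1}$$

By (4.2), these involve only $q^r$ and $\rho_0$. Regarding them as 1-forms, consider the law[^2]

$$dj=2\,b\wedge j,\qquad db=j\wedge e,\qquad de=2\,e\wedge b. \tag{5.2}$$

It is the integrability condition $d\mathcal A=\mathcal A\wedge\mathcal A$ of the linear system

$$d\Phi=\mathcal A\Phi,\qquad \mathcal A=\begin{pmatrix}b&j\\ e&-b\end{pmatrix}. \tag{5.3}$$

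**(D)** *The trajectories of every state obey (5.2) in $U$. Conversely, if a congruence obeys (5.2), then locally in $U$ its field $j$ is the current of a Klein-Gordon solution. The real and imaginary parts of that solution form the first row of a real solution $\Phi$ of (5.3) with $\det\Phi=-m$.*

Let $(f,h)^T$ be a column of a solution of (5.3), where for the moment $b$ and $e$ are arbitrary 1-forms. Taking the divergence of $\partial_\mu f=fb_\mu+hj_\mu$ and using $\partial\cdot j=0$ gives

$$\Box f=(\partial\cdot b+b\cdot b+j\cdot e)\,f. \tag{5.4}$$

Suppose first that (5.2) holds. By the Frobenius theorem, (5.3) has local solutions. Their determinant is constant because $\mathcal A$ is traceless, and we choose it to be $-m$. By (5.1) the bracket in (5.4) equals $-m^2$, so the first-row entries $\psi_1,\psi_2$ solve the Klein-Gordon equation. The current of $\psi_1+i\psi_2$ is

$$(\psi_2\,d\psi_1-\psi_1\,d\psi_2)/m=-(\det\Phi)\,j/m=j. \tag{5.5}$$

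For the other direction, let $\psi=\psi_1+i\psi_2$ be a state. Form $\Phi$ with columns $(\psi_A,h_A)^T$, where $h_A=j\cdot\partial\psi_A/j\cdot j$. Then (1.1) gives $\det\Phi=-m$, so $d\Phi\,\Phi^{-1}$ is traceless and integrable. Denote its rows by $(\beta,\gamma)$ and $(\varepsilon,-\beta)$.

The calculation (5.5) gives $\gamma=j$. Contracting $d\psi_A=\psi_A\beta+h_Aj$ with $j$ gives $j\cdot\beta=0$. Contracting $dj=2\beta\wedge j$ with $j$ then gives $\beta=b$. Equation (5.4) and the field equation give $j\cdot\varepsilon=-(\partial\cdot b+b\cdot b+m^2)$. Finally, contracting $db=j\wedge\varepsilon$ with $j$ gives $\varepsilon=e$. This proves (D).

Locally, $\Phi$ is fixed only up to right multiplication by a constant matrix in $SL(2,\mathbb R)$. Positivity of the energy reduces this freedom to a phase.

**(E)** *Two states with the same $\rho_0$ and the same 3-trajectories $q^r(a,t)$ differ by a constant phase.*

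The states $\psi,\psi'$ have the same $J$, and hence the same $j$. Choose a unit future timelike vector $u$ with $\phi(mu)\ne0$. On the mass shell, $k\cdot u$ has a single nondegenerate critical point, at $k=mu$. Stationary phase [13] gives, as $s\to\infty$,

$$\psi(su)=Cs^{-3/2}e^{-ims}\left[\phi(mu)+O(s^{-1})\right], \tag{5.6}$$

with $C\neq0$ independent of $\phi$. Applying the same formula to $\partial^\mu\psi$ gives

$$j^\mu(su)=|C|^2s^{-3}\left[|\phi(mu)|^2u^\mu+O(s^{-1})\right]. \tag{5.7}$$

The far part of the ray therefore lies in one connected component of $U$. There the matrices of $\psi$ and $\psi'$ solve the same system (5.3), so $\Phi^{-1}\Phi'$ is constant. Thus $\psi'=c_1\psi+c_2\bar\psi$ on that component, with constant $c_1,c_2$.

By (5.6), $s^{3/2}e^{ims}(\psi'-c_1\psi)(su)$ has a limit. But $s^{3/2}e^{ims}\bar\psi(su)$ oscillates as a nonzero multiple of $e^{2ims}$. Hence $c_2=0$. Then $\psi'-c_1\psi$ vanishes on an open set, and so everywhere. Equality of the currents gives $|c_1|=1$, which proves (E).

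The reduced law also determines the evolution, under a nondegeneracy assumption.

**(F)** *Suppose that a state has $j\cdot j\ne0$ on a dense subset of the initial hyperplane. Then its 3-trajectories are the only ones that have the data for $\rho_0$ and $q^r$ given in Sec. 4, have a regular current $J$, and obey (5.2) wherever $j\cdot j\neq0$.*

The matrix $\mathcal A$ contains at most two derivatives of $j$, so the data fix it on the hyperplane. Given a second solution, take a point of the dense subset and solve (5.3) near it with $\Phi'=\Phi$ at that point. Integration along the hyperplane gives $\Phi'=\Phi$ on it locally, and (5.3) then gives $\partial_0\Phi'=\partial_0\Phi$. By (D) and local uniqueness for the Klein-Gordon equation, $j'=j$ near the point. The argument using (4.10) completes the proof.

This assumption is mild. If $\phi$ decays exponentially, $j\cdot j$ is real analytic, and by (5.7) it is not identically zero. The assumption then holds for all initial times outside a discrete set.

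## 6 Lorentz covariance of the trajectory equations

Let $x'=\Lambda x+d$ be a finite orthochronous Poincaré transformation, and take a congruence with $|\dot{\mathbf q}|<1$. Along each world line, $t'=\Lambda^0{}_\mu q^\mu+d^0$ satisfies

$$\frac{\partial t'}{\partial t}\ge\Lambda^0{}_0-\sqrt{(\Lambda^0{}_0)^2-1}>0. \tag{6.1}$$

Each world line therefore crosses $t'=0$ exactly once, at a time $t_*(a)$ that is smooth in $a$. Define

$$\begin{aligned}a'^r&=\Lambda^r{}_\mu\,q^\mu(a,t_*)+d^r,& q'^r(a',t')&=\Lambda^r{}_\mu\,q^\mu(a,t)+d^r,\\ \rho_0'\,d^3a'&=\rho_0\,d^3a,& \tau'(a',t')&=\tau(a,t)-\tau(a,t_*).\end{aligned} \tag{6.2}$$

The relabelling $a\mapsto a'$ is a diffeomorphism, its inverse being given by the same construction for the inverse transformation. The first two definitions in (4.2) may be written

$$J^\mu(x)=\int\rho_0\,d^3a\int\delta^4(x-q)\,dq^\mu,\qquad \Sigma(x)=\int\rho_0\,d^3a\int\delta^4(x-q)\,d\tau. \tag{6.3}$$

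Under (6.2), $J^\mu$ is thus a vector and $\Sigma$ a scalar. Since $K$ is invariant, (4.3), (4.4) and (5.2) are tensor equations. The regularity condition is also invariant.

Finally, $d\mu$ and $d\nu$ are invariant, so (6.2) carries the congruence of $\psi(x)$ into that of $\psi(\Lambda^{-1}(x-d))$. No frame is preferred by the law or by the assignment of trajectories to states.

## 7 Conclusion. The Klein-Gordon state as a timelike probability flow

A positive-energy Klein-Gordon state is represented for all time by one smooth timelike congruence in ordinary spacetime. The world lines transport probability, pass through the nodes of $\psi$ without singularity, and are unchanged when $\psi$ is multiplied by a constant. A real solution needs one congruence and the number $\theta$ in (4.6). A complex solution containing both frequency signs needs two congruences, each with its phase. For a plane wave, (3.4) formally gives $\dot\tau=m/k^0$, so the internal time reduces to proper time.

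The theory also has the Schrödinger congruence of [1] as its nonrelativistic limit. Restore $c$, put $\epsilon_k=(1+\mathbf k^2/m^2c^2)^{1/2}$, and take $\psi=\int\epsilon_k^{-1/2}\varphi(\mathbf k)e^{-ik\cdot x}d^3k$ with a fixed Schwartz function $\varphi$. As $c\to\infty$, we have $\epsilon_k\to1$ and $g\to1$, while the frequency $mc^2(\epsilon_k-\epsilon_p)$ tends to $(\mathbf k^2-\mathbf p^2)/2m$. All factors in (3.4) have polynomial bounds uniform in $c\ge1$.

By dominated convergence, the density and flux tend to their Schrödinger values, locally uniformly and with derivatives. Each trajectory therefore tends to the de Broglie-Bohm trajectory with the same starting point, on any compact time interval about $t=0$ on which the latter avoids nodes.

The results have the following limits. They concern the free field, and uniqueness is proved within the regular class. As in [1,2], the initial data are matched to a wave. For arbitrary data the converse statements are only local, since the circulation around nodes must also be quantized [16]. We have not characterized the admissible data in purely material terms, and the extension to external fields remains open.

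[^1]: This is consistent with Holland's uniqueness theorem for currents local in $\psi$ [12], because $J$ is nonlocal in $\psi$. Such nonlocality is necessary for (B). Some states vanish at an event together with any given finite number of derivatives, and a covariant vector built from those quantities must vanish there. The order of $K^2$ is also minimal among the currents of [9], whose kernels are bounded in modulus by $g^{3/2}$. A polynomial in $\Box$ that inverts such a kernel must have degree at least two.

[^2]: Equations of the form (5.2) are the standard structure equations of a transversely projective foliation [14]. The related Möbius freedom in the ratio of two real solutions is familiar from quantum Hamilton-Jacobi theory [15]. What closes the system here is the expression (5.1) for $b$ and $e$ in terms of $j$.
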